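# Exponential Resolvent Bounds and Logarithmic Wave Decay outside Non-Smooth Obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burq proved that, outside a smooth Dirichlet obstacle, the cut-off resolvent grows at most exponentially in the frequency $\lambda$ and the local energy of waves decays logarithmically. We show that in the plane both statements hold, with the same rates, for every obstacle whose boundary is locally the graph of a continuous function. This includes all Lipschitz obstacles, and it fails for general Jordan curves. In higher dimensions, we obtain the same rates for Lipschitz obstacles that are piece-wise $C^1$ or have Lipschitz constant at most $1$. For an arbitrary Lipschitz obstacle, we obtain a bound $\exp(C\lambda^\gamma)$ and decay like a negative power of $\log t$. The main tool is a Carleman weight whose gradient is transversal, rather than normal, to the boundary.

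*Keywords:* obstacle scattering; Lipschitz domain; transversal vector field; Carleman estimate; resonances

*AMS MSC (2020):* 35B40; 35J05; 35L05; 35P25

## 1. Introduction

How long can a rough obstacle trap a wave? Let $\mathcal O\subset\mathbb R^d$, $d\ge2$, be a compact *obstacle* with connected complement $\Omega$, and let $\Omega_R$ be the part of $\Omega$ in a large ball $B_R$. We study the local energy of solutions to
$$
\partial_t^2w-\Delta w=0\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega,\qquad (w,\partial_tw)|_{t=0}=(w_0,w_1), \tag{1.1}
$$
with data supported in $B_R$. Its decay is governed by the Helmholtz problem
$$
-\Delta u-\lambda^2u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad u\text{ outgoing}, \tag{1.2}
$$
where $f\in L^2(\Omega_R)$ is extended by zero.

For $\partial\Omega\in C^\infty$, Burq (*cf.* [9]; see also [20]) proved that
$$
\|u\|_{H^1(\Omega_R)}\le e^{C\lambda}\|f\|_{L^2(\Omega_R)}\qquad(\lambda\ge1), \tag{1.3}
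$$
however strong the trapping is. He deduced that resonances stay at distance at least $e^{-C\lambda}$ from the real axis and that the local energy norm decays like $(\log t)^{-m}$ for data with $m$ additional derivatives. The bound (1.3) is optimal already in the plane (*cf.* [6]).

The regularity of the *coefficients* has since been lowered (see, *e.g.*, [12, 18]). For non-smooth *obstacles*, the known bounds need other hypotheses. They cover star-shaped obstacles [10], non-trapping polygons [4], and certain weakly trapping Lipschitz obstacles [11]. For general Lipschitz obstacles, Lafontaine, Spence and Wunsch [15] bound the resolvent outside a small set of frequencies. To our knowledge, no bound at all frequencies and no decay rate were known for a general Lipschitz obstacle, even in the plane.

The difficulty is to propagate smallness up to a rough boundary. Apraiz, Escauriaza, Wang and Zhang [2] do this without loss in locally star-shaped domains. That class contains Lipschitz polyhedra and domains with Lipschitz constant below $1/2$, and their argument could presumably be adapted to give (1.3) there. For general Lipschitz domains, the estimates of Bourgeois and Dardé [8] are only logarithmic.

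Carleman estimates for the Dirichlet problem require a weight $\psi$ that increases into $\Omega$. The usual choice is constant on $\partial\Omega$, so that $\nabla\psi$ is parallel to the normal $n$ (*cf.* [13]). A discontinuous normal rules this out. Antil, Kaltenbach and Kirk [1] met the same obstruction when attaching a thin insulating layer to a Lipschitz body. They overcame it by replacing $n$ with a regular *transversal* field $k$, $k\cdot n\ge\kappa>0$, and by measuring the distance to the boundary along $k$.

We carry this idea over to Carleman weights. The new constraint is that $k$ must be a *gradient*. We show that a transversal gradient field exists around every planar obstacle with continuous boundary, and around large classes of Lipschitz obstacles in higher dimensions. For all these obstacles, Burq's theorem holds unchanged. This settles the planar Dirichlet problem for Lipschitz obstacles, and also for obstacles with cusps or with boundary of infinite length.

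For $d\ge3$, transversal gradient fields need not exist. An arbitrary transversal field still yields (1.3) with $\lambda^\gamma$ in place of $\lambda$, hence logarithmic decay outside *every* Lipschitz obstacle. We do not determine the best $\gamma$ in that generality.

*Outline.* Sec. 2 fixes the setting and the notion of transversality. Sec. 3 reduces (1.2) to an estimate in a bounded region. Sec. 4 constructs the weights and proves the Carleman estimate. Sec. 5 states and proves the main result, Theorem 5.1.

## 2. Preliminaries

### *2.1. Assumptions on the obstacle*

Throughout, $\mathcal O\ne\emptyset$ is compact, $\Omega=\mathbb R^d\setminus\mathcal O$ is connected, and $\mathcal O$ is *of class $C^0$*. This means that near each $p\in\partial\Omega$, in suitable orthonormal coordinates (a *chart*),
$$\Omega=\{x_d>h(x')\}$$
with $h$ continuous. In particular, $\mathcal O$ has interior points.

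The obstacle is *Lipschitz (with constant $L$)* if the functions $h$ can be taken Lipschitz (with constant at most $L$). In that case, $n$ denotes the unit normal pointing **into** $\Omega$. A Lipschitz obstacle is *piece-wise $C^1$* if $\partial\Omega$ is locally contained in a finite union of sets $\{g_i=0\}$, where $g_i\in C^1$ and $\nabla g_i\neq0$.

### *2.2. Notation*

We write $\|\cdot\|_\omega$ for the norm of $L^2(\omega)$ and set $\delta(x):=\operatorname{dist}(x,\partial\Omega)$. The radius $R$ always satisfies $\mathcal O\subset B_R$. Constants $c,C>0$ may depend on $\mathcal O$ and $R$, but not on $\lambda$.

Let $P$ be the non-negative Dirichlet Laplacian with form domain $H^1_0(\Omega)$, and let $\|v\|_{(m)}:=\|(1+P)^{m/2}v\|_\Omega$. For $\operatorname{Im}\lambda>0$, the *cut-off resolvent* is
$$
\mathcal R(\lambda)\colon L^2(\Omega_R)\to H^1(\Omega_R),\qquad f\mapsto \big((P-\lambda^2)^{-1}f\big)\big|_{\Omega_R}.
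$$
The outgoing resolvent $\mathcal F(\lambda)$ of $\mathbb R^d$ is holomorphic in $\operatorname{Re}\lambda>0$. Its explicit kernel gives, for some $N$,
$$
\|\mathcal F(\lambda)\|_{L^2(B_R)\to H^1(B_R)}\le C(|\lambda|+|\lambda|^{-1})^N\qquad(\operatorname{Re}\lambda>0,\ |\operatorname{Im}\lambda|\le1). \tag{2.1}
$$

### *2.3. Transversal vector fields*

The following notion needs no normal vector. It is close to the "good directions" of Ball and Zarnescu [3].

**Definition 2.1.** For $p\in\partial\Omega$, let $K(p)$ be the set of $v\in\mathbb R^d$ such that $x+tv\in\Omega$ for all $x\in\overline\Omega$ near $p$ and all $t\in(0,t_0)$, for some $t_0>0$. A *transversal potential* is a smooth function $\psi$, defined near $\partial\Omega$, with $\nabla\psi(p)\in K(p)$ for all $p\in\partial\Omega$.

**Remark 2.2.**

(i) Composing translations shows that $K(p)$ is a convex cone. It does not contain $0$, and in a chart it contains $e_d$. If $v\in K(p)$, then $v\in K(q)$ for all $q\in\partial\Omega$ near $p$.

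(ii) If $x\in\Omega$, $p\in\partial\Omega$, $|x-p|=\delta(x)$ and $v\in K(p)$, then $v\cdot(x-p)\ge0$. Otherwise $p-tv\in B_{\delta(x)}(x)\subset\Omega$ for small $t>0$, which would give $p\in\Omega$.

(iii) If $\mathcal O$ is Lipschitz and $v\cdot n\ge\kappa>0$ a.e. near $p$, then $v\in K(p)$. Indeed, in a chart, the Lipschitz function $x_d-h(x')$ has derivative at least $\kappa$ a.e. in the direction $v$.

**Theorem 2.3.** *If $\mathcal O$ is Lipschitz, there are $k\in (C^\infty(\mathbb R^d))^d$ and $\kappa>0$ with $k\cdot n\ge\kappa$ a.e. on $\partial\Omega$.*

*Proof.* Apply [14, Cor. 2.13] to $\Omega_R$. ∎

## 3. Reduction to a bounded region

Let $\lambda>0$ and $f\in L^2(\Omega_R)$, and let $u$ solve (1.2). The boundary condition means that $\zeta u\in H_0^1(\Omega)$ for all $\zeta\in C_c^\infty(\mathbb R^d)$. The outgoing condition means that, for $r=|x|\ge R$,
$$
u=r^{-\frac{d-1}2}\sum_\ell y_\ell(r)Y_\ell(x/r),
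$$
where $(Y_\ell)$ is an orthonormal basis of spherical harmonics and $y_\ell$ is a multiple of $\sqrt r\,H^{(1)}_{\nu_\ell}(\lambda r)$, with $\nu_\ell=\deg Y_\ell+\frac{d-2}2$. Setting $m_\ell:=\nu_\ell^2-\frac14$, we have
$$
y_\ell''=(m_\ell r^{-2}-\lambda^2)y_\ell,\qquad e^{-i\lambda r}(y_\ell,y_\ell')\to(b_\ell,i\lambda b_\ell)\quad(r\to\infty) \tag{3.1}
$$
for some $b_\ell\in\mathbb C$. In particular, $\operatorname{Im}(\overline{y_\ell}\,y_\ell')=\lambda|b_\ell|^2$.

We use two consequences of Nicholson's formula (*cf.* [22, §13.74]): $|H_\nu^{(1)}(r)|$ is decreasing in $r$ for $\nu\ge0$, and $r|H^{(1)}_\nu(r)|^2$ is decreasing for $\nu>\frac12$. The first gives $\operatorname{Re}\int_{\partial B_R}\overline u\,\partial_ru\le0$. Hence, the real and imaginary parts of Green's formula yield
$$
\|\nabla u\|_{\Omega_R}^2\le\lambda^2\|u\|^2_{\Omega_R}+\|f\|_{\Omega_R}\|u\|_{\Omega_R},\qquad
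\lambda\sum_\ell|b_\ell|^2\le\|f\|_{\Omega_R}\|u\|_{\Omega_R}. \tag{3.2}
$$

The formulation of (1.2) on $\Omega_R$ with the exterior Dirichlet-to-Neumann map satisfies a Gårding inequality (*cf.* [10]). By the Fredholm alternative, an a priori bound therefore gives existence and uniqueness.

Extended by zero, $u$ lies in $H^1(B_R)$ and vanishes on a ball. Thus $\|u\|_{\Omega_R}\le C\|\nabla u\|_{\Omega_R}$, and (3.2) gives some $\lambda_0>0$ with
$$
\|u\|_{H^1(\Omega_R)}\le C\|f\|_{\Omega_R}\qquad(0<\lambda\le\lambda_0). \tag{3.3}
$$

For larger $\lambda$, we control $u$ in the annulus $Z:=\{R+1<|x|<R+4\}$. As in [9], we treat small and large angular momenta separately.

**Lemma 3.1.** *For $\lambda\ge\lambda_0$ and $s\ge1+\lambda$,*
$$
\|u\|_Z^2\le Ce^{Cs^2/\lambda}\|f\|_{\Omega_R}\|u\|_{\Omega_R}+Ce^{-s}\|u\|^2_{\partial B_R}.
$$

*Proof.* Suppose first that $m_\ell\le2s^2(R+4)^2$. By (3.1), $E:=|y_\ell'|^2+\lambda^2|y_\ell|^2$ satisfies $|E'|\le|m_\ell|\lambda^{-1}r^{-2}E$ and $E(\infty)=2\lambda^2|b_\ell|^2$. Integrating from infinity gives
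$$|y_\ell(r)|^2\le2|b_\ell|^2e^{Cs^2/\lambda}\qquad (r\ge R).$$

For the other modes, $\nu_\ell>\frac12$. On $[R,R+4]$, the function $g:=|y_\ell|^2$ then satisfies $g'\le0$ and
$$g''\ge2(m_\ell r^{-2}-\lambda^2)g\ge s^2g.$$
By the maximum principle, $g(r)\le g(R)\cosh(s(R+4-r))/\cosh(4s)$. This is at most $2e^{-s}g(R)$ for $r\ge R+1$.

Sum over $\ell$, integrate over $r\in(R+1,R+4)$, and use (3.2). ∎

It remains to bound $u$ near the obstacle in terms of $\|u\|_Z$.

## 4. Auxiliary tools

### *4.1. Transversal potentials in the plane*

A transversal field on a closed curve may have non-zero circulation. The next proof corrects the circulation without losing transversality.

**Lemma 4.1.** *Every planar obstacle of class $C^0$ has a transversal potential.*

*Proof.* The boundary is a compact one-dimensional topological manifold, hence a finite disjoint union of Jordan curves. Orient each of them. Let $\mathcal C$ be the convex cone of smooth curl-free fields $k$, defined near $\partial\Omega$, with $k(p)\in K(p)\cup\{0\}$ on $\partial\Omega$. For a component $\Gamma$, let $\pi_\Gamma(k)$ be the circulation of $k$ along $\Gamma$. It is defined by continuing local primitives, so no rectifiability is needed.

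*Step 1: Elementary fields.* Let $J\subsetneq\Gamma$ be a compact arc, divided into consecutive non-degenerate compact arcs $J_-,J_0,J_+$. Suppose that

- $v\in K(q)$ for all $q\in J$;
- $B\colon\mathbb R\to\mathbb R$ is smooth and non-decreasing, and $B(v\cdot x)$ equals a constant $c_\pm$ on $J_\pm$.

Let $J_\infty$ be the closure of $\partial\Omega\setminus J$. Choose a smooth $\zeta\colon\mathbb R^2\to[0,1]$ with $\zeta=1$ near $J_0$ and $\zeta=0$ near $J_\infty$. Define
$$
k:=\begin{cases}\nabla\big[B(v\cdot x)\big]&\text{near }J_0,\\ \nabla\big[\zeta(x)\,(B(v\cdot x)-c_\pm)\big]&\text{near }J_\pm,\\ 0&\text{near }J_\infty.\end{cases}
$$
These four compact sets meet only at endpoints, and the definitions agree near those endpoints. So $k$ is a smooth curl-free field near $\partial\Omega$.

On $J$ we have $k=\zeta B'(v\cdot x)v$, because the factor multiplying $\nabla\zeta$ vanishes on $J_\pm$. Hence $k\in\mathcal C$. The primitives used on $J_\pm$ vanish on $J_\pm$, so
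$$\pi_\Gamma(k)=c_+-c_-,$$
and the circulations along the other components are zero.

*Step 2: For each $p\in\partial\Omega$, some $k\in\mathcal C$ has $k(p)\ne0$.* Take a chart with $p=0$, and let $v=e_2$. On each side of $p$, choose a non-degenerate compact arc, not containing $p$, on which $h$ either vanishes identically or has no zero. Call these arcs $J_\pm$. Choose $B$ with $B'(0)>0$ and with $B'$ supported so close to $0$ that $B\circ h$ is constant on both arcs. Step 1 gives $k(p)=B'(0)e_2$.

*Step 3: Circulations of both signs.* Take a chart on $\Gamma$ in which $x_1$ increases along the orientation. We claim that it contains an arc $J$, running from $a$ to $b$, and a vector $v\in\bigcap_{q\in J}K(q)$ with $v\cdot a<v\cdot b$.

If $h(s)<h(t)$ for some $s<t$, take $v=e_2$ and the arc over $[s,t]$. Otherwise, $h$ is non-increasing. Then $v=(1,\varepsilon)$ belongs to $K(q)$ throughout the chart for each $\varepsilon>0$, since
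$$x_2+\varepsilon t>h(x_1)\ge h(x_1+t)\qquad\text{if }x_2\ge h(x_1),\ t>0.$$
In this case any arc $J$ in the chart works, provided $\varepsilon$ is small.

Now choose $B$ equal to $0$ near $v\cdot a$ and to $1$ near $v\cdot b$, and let $J_\pm$ be short end arcs of $J$. Step 1 gives a field in $\mathcal C$ with $\pi_\Gamma=1$. The same argument for the opposite orientation gives one with $\pi_\Gamma=-1$.

*Step 4: Conclusion.* By compactness and Remark 2.2(i), a finite sum of fields from Step 2 satisfies $k(p)\in K(p)$ for all $p\in\partial\Omega$. Adding non-negative multiples of the fields from Step 3 preserves this property and makes every circulation zero. By the Schoenflies theorem, each $\Gamma$ is the core of arbitrarily small annular neighbourhoods. On these, $k$ has a primitive $\psi$. ∎

### *4.2. Transversal potentials in higher dimensions*

Let $\mathcal O$ be Lipschitz. Let $N_r(p)$ be the smallest closed convex set containing $n(q)$ for a.e. $q\in\partial\Omega\cap B_r(p)$, and set $N(p):=\bigcap_{r>0}N_r(p)$. In a chart with constant $L$,
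$$
N(p)\subset\{\xi\mid|\xi'|\le L\xi_d,\ \xi_d\ge(1+L^2)^{-1/2}\}. \tag{4.1}
$$
A *normal curve* is a Lipschitz map $z\colon\mathbb R\to\partial\Omega$ with $\dot z\in N(z)$ a.e.

The first assertion below adapts the construction of Lyapunov functions for cone fields (*cf.* [19, 5]).

**Lemma 4.2.** *A Lipschitz obstacle without normal curves has a transversal potential. There are no normal curves if the obstacle has Lipschitz constant at most $1$, or if it is piece-wise $C^1$.*

*Proof.* Let $\Sigma\subset\partial\Omega$ be the set of Lebesgue points of $n$. An *$r$-chain* is a polygonal path each of whose segments has velocity $n(q)$ and lies in the open ball $B_r(q)$, for some $q\in\Sigma$ depending on the segment.

Suppose that arbitrarily long $r$-chains exist for each $r$. Take $\frac1j$-chains $z_j\colon[-j,j]\to\mathbb R^d$. A subsequence converges locally uniformly to a Lipschitz map $z\colon\mathbb R\to\partial\Omega$. Fix $t$ and $r>0$. For large $j$, the velocities of $z_j$ on $(t-\frac r2,t+\frac r2)$ lie in $N_r(z(t))$. So the difference quotients of $z$ on this interval lie there too. Thus $z$ is a normal curve.

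If there is no normal curve, the lengths of $r$-chains are therefore bounded for some $r>0$. Let $\ell(x)$ be the supremum of the lengths of $r$-chains ending at $x$, or $0$ if there are none. The function $\ell$ is bounded. It is lower semi-continuous, since small translates of an $r$-chain are $r$-chains. Appending a segment gives
$$
\ell(x+tn(q))\ge\ell(x)+t\qquad(q\in\Sigma,\ x\in B_{r/2}(q),\ 0<t<r/2).
$$
Let $\psi$ be the convolution of $\ell$ with a non-negative mollifier supported in $B_{r/2}$. Then $\nabla\psi\cdot n\ge1$ on $\Sigma$. By continuity of $\nabla\psi$ and Remark 2.2(iii), $\psi$ is a transversal potential.

Next, let $L\le1$, and let $z=(z',z_d)$ be a normal curve. While it stays in a chart, (4.1) gives, for $s<t$,
$$
z_d(t)-z_d(s)=\int_s^t\dot z_d\ge\int_s^t|\dot z'|\ge|z'(t)-z'(s)|\ge z_d(t)-z_d(s).
$$
Equality holds throughout. Hence $\dot z$ has locally constant, and so constant, direction. Since $|\dot z|\ge2^{-1/2}$, the curve is unbounded, which is impossible.

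Finally, let $\mathcal O$ be piece-wise $C^1$. At a.e. point of $\partial\Omega\cap\{g_i=0\}$, the normal $n$ is parallel to $\nabla g_i$. Therefore,
$$N(p)\subset\operatorname{span}\{\nabla g_i(p)\mid g_i(p)=0\}.$$
For a.e. $t$ with $g_i(z(t))=0$, we have $\nabla g_i(z(t))\cdot\dot z(t)=0$. A normal curve would thus satisfy $\dot z\perp\dot z$ a.e., contrary to (4.1). ∎

### *4.3. Smooth approximation along a transversal field*

We next construct smooth inner approximations of $\Omega$ to which $\nabla\psi$ remains transversal. They are sublevel sets of a function that plays the role of the transversal distance function in [1].

**Lemma 4.3.** *Let $\psi$ be a transversal potential. There are increasing open sets $\Omega^j$, with union $\Omega$ and with compact smooth boundaries $\partial\Omega^j\subset\Omega$, such that $\sup_{\Omega\setminus\Omega^j}\delta\to0$ and $\nabla\psi\cdot n_j>0$ on $\partial\Omega^j$. Here $n_j$ is the normal pointing into $\Omega^j$.*

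*Proof.* Choose $\varepsilon_0>0$ such that $|\nabla\psi|\ge c>0$ on $\{\delta\le\varepsilon_0\}$. Let $k$ be a smooth compactly supported field equal to $\nabla\psi$ on that set. Denote its flow by $X_t$ and its Lipschitz constant by $M$.

We first use Bony's invariance argument [7]. Let $x(t)\in\Omega$ be a trajectory. At a time when $\delta(x(t))$ is differentiable, let $p$ be a nearest boundary point. By Remark 2.2(ii),
$$
\frac{d}{dt}\delta(x(t))=k(x(t))\cdot\frac{x(t)-p}{|x(t)-p|}\ge-M\delta(x(t)).
$$
So trajectories starting in $\Omega$ stay in $\Omega$, and $\delta(X_tx)\ge e^{-Mt}\delta(x)$ for $t\ge0$.

In $\{\delta\le\varepsilon_0\}$, the function $\psi$ increases along trajectories at rate at least $c^2$. Each stay in this set therefore lasts less than some fixed time $T$. With $\varepsilon_1:=e^{-MT}\varepsilon_0$, it follows that
$$
\delta(X_tx)\ge\varepsilon_1\qquad\text{if }t\ge T,\quad\text{or if }t\ge0\text{ and }\delta(x)\ge\varepsilon_0.
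$$

Choose $0\le a\in C^\infty(\Omega)$ with $a=0$ on $\{\delta\ge\varepsilon_1\}$ and $a\ge1/\delta$ on $\{\delta\le\varepsilon_1/2\}$. Set
$$
G(x):=\int_0^Ta(X_tx)\,dt.
$$
Then $G\in C^\infty(\Omega)$, $G=0$ on $\{\delta\ge\varepsilon_0\}$, and
$$k\cdot\nabla G=a\circ X_T-a=-a.$$
Since $\delta(X_tx)\le\delta(x)+t\|k\|_\infty$, we also have $G(x)\to\infty$ as $\delta(x)\to0$.

For large $j$, the level set $\{G=j\}$ lies in $\{\delta<\varepsilon_1/2\}$, where $k\cdot\nabla G<0$. The sets $\Omega^j:=\{G<j\}$ have the stated properties. ∎

### *4.4. Weights without critical points*

Set $D:=\Omega_{R+4}$. We need smooth functions $\rho>0$ on $D$ such that, for some $c_0,C_0>0$,
$$
|\nabla\rho|\ge c_0,\qquad|\nabla^j\rho|\le C_0\,\rho^{1-j}\quad(1\le j\le4). \tag{4.2}
$$

**Lemma 4.4.**

(i) *If $\psi$ is a transversal potential, there is a bounded $\rho\ge1$ satisfying (4.2) on $D$, with $\nabla\rho=\nabla\psi$ near $\partial\Omega$.*

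(ii) *If $\mathcal O$ is Lipschitz, there is a $\rho$ satisfying (4.2) and $c\delta\le\rho\le C\delta$ on $D$.*

*Proof.* We first recall a standard device (*cf.* [13, Lem. 1.1]). Let $\varphi$ be smooth and without critical points in the part of $\Omega$ near $\partial\Omega$. Keeping it unchanged close to $\partial\Omega$, extend it smoothly to $\Omega$ so that $\varphi=|x|$ for large $|x|$. By Sard's theorem, a small compactly supported perturbation leaves only finitely many critical points. Since $\Omega$ is connected and $d\ge2$, a compactly supported diffeomorphism of $\Omega$ moves them out of $\overline B_{R+4}$.

For (i), apply this to $\varphi=\psi$ and add a constant.

For (ii), we construct a regularized distance (*cf.* [17]). Take $k$ and $\kappa$ from Theorem 2.3. By Remark 2.2(iii), $k(p)-\frac\kappa2\xi\in K(p)$ for each $p\in\partial\Omega$ and each unit vector $\xi$. Where $\delta$ is differentiable, $\nabla\delta(x)=(x-p)/|x-p|$ with $p$ the nearest boundary point. Taking $\xi=\nabla\delta(x)$ in Remark 2.2(ii) gives $k(p)\cdot\nabla\delta(x)\ge\kappa/2$. Hence $k\cdot\nabla\delta\ge\kappa/4$ a.e. in $\Omega$ near $\partial\Omega$.

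Let $(\chi_Q)$ be a Whitney partition of unity in $\Omega$. Let $\delta_Q$ be the mollification of $\delta$ at scale $\varepsilon\operatorname{diam}Q$, and set $\rho_0:=\sum_Q\chi_Q\delta_Q$. Then $|\rho_0-\delta|\le C\varepsilon\delta$ and $|\nabla^j\rho_0|\le C_\varepsilon\delta^{1-j}$ for $1\le j\le4$. Moreover,
$$
\nabla\rho_0=\sum_Q\chi_Q\nabla\delta_Q+\sum_Q(\delta_Q-\delta)\nabla\chi_Q,
$$
and the last sum is $O(\varepsilon)$. For small $\varepsilon$, we obtain $k\cdot\nabla\rho_0\ge\kappa/8$ near $\partial\Omega$. Apply the device above to $\varphi=\log\rho_0$, and let $\rho$ be the exponential of the result. ∎

### *4.5. Carleman estimate*

The following computation is classical (*cf.* [13, 16]). We include it because the constants must not depend on the domain.

**Lemma 4.5.** *There are $\mu\ge2$ and $C_1\ge1$, depending only on $d,c_0,C_0$, with the following property. Let $U$ be a bounded smooth open set with inward normal $n$, and let $v\in H^2(U)\cap H_0^1(U)$. Let $\rho>0$ be smooth and satisfy (4.2) near $\operatorname{supp}v$, and assume $\nabla\rho\cdot n\ge0$ on $\partial U\cap\operatorname{supp}v$. If $\lambda,\tau>0$ and*
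$$\Phi:=\tau\rho^\mu\ge C_1(1+\lambda\rho)\quad\text{on }\operatorname{supp}v,$$
*then*
$$
\int_Ue^{2\Phi}\Big(\frac{\Phi}{\rho^2}|\nabla v|^2+\frac{\Phi^3}{\rho^4}|v|^2\Big)\le C_1\int_Ue^{2\Phi}|\Delta v+\lambda^2v|^2. \tag{4.3}
$$

*Proof.* We may assume that $v$ is real. Put $y:=e^\Phi v$ and $q:=\mu(\mu-1)\Phi\rho^{-2}|\nabla\rho|^2$. Then
$$-e^\Phi(\Delta+\lambda^2)v=Sy+Ay-qy,$$
where
$$
Sy:=-\Delta y-(|\nabla\Phi|^2+\lambda^2)y,\qquad Ay:=2\nabla\Phi\cdot\nabla y+(\Delta\Phi+q)y.
$$
On $\partial U$ we have $y=0$, so $\nabla y$ is normal there. Integration by parts gives
$$
\begin{aligned}
\int_USy\,Ay={}&\int_U\Big(2\nabla^2\Phi(\nabla y,\nabla y)+q|\nabla y|^2\Big)+\int_U\Big(2\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-q|\nabla\Phi|^2\Big)y^2\\
&-\int_U\Big(\lambda^2q+\tfrac12\Delta(\Delta\Phi+q)\Big)y^2+\int_{\partial U}(\nabla\Phi\cdot n)|\nabla y|^2 .
\end{aligned}
$$
The boundary term is non-negative. Next,
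$$
\nabla^2\Phi=\Phi\rho^{-2}\big(\mu(\mu-1)\nabla\rho\otimes\nabla\rho+\mu\rho\nabla^2\rho\big).
$$
Fix $\mu\ge2$ with $(\mu-1)c_0^2\ge2C_0+1$. Then, for all $\xi$,
$$2\nabla^2\Phi(\xi,\xi)+q|\xi|^2\ge\Phi\rho^{-2}|\xi|^2.$$
For $\xi$ parallel to $\nabla\rho$, the same lower bound holds for $2\nabla^2\Phi(\xi,\xi)-q|\xi|^2$. Also, $|\nabla\Phi|$ is comparable to $\Phi/\rho$. The first two integrals are therefore at least
$$
c\int_U\big(\Phi\rho^{-2}|\nabla y|^2+\Phi^3\rho^{-4}y^2\big).
$$

On the other hand,
$$\int_USy\,Ay\le\tfrac12\|Sy+Ay\|_U^2\le\|e^\Phi(\Delta+\lambda^2)v\|_U^2+\|qy\|_U^2,$$
and, by (4.2),
$$
\lambda^2q+|\Delta(\Delta\Phi+q)|+q^2\le C\Big(\frac{(1+\lambda\rho)^2}{\Phi^2}+\frac1\Phi\Big)\frac{\Phi^3}{\rho^4}.
$$
These error terms are absorbed if $C_1$ is large. Since $e^\Phi\nabla v=\nabla y-y\nabla\Phi$, we obtain (4.3) after enlarging $C_1$. ∎

## 5. Resolvent bounds and energy decay

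**Theorem 5.1.** *Let $\mathcal O\subset\mathbb R^d$ be a non-empty compact obstacle of class $C^0$ with connected complement. Assume one of the following:*

(a) *$d=2$;*

(b) *$\mathcal O$ has a transversal potential, which is the case if it is Lipschitz with constant at most $1$, or Lipschitz and piece-wise $C^1$;*

(c) *$\mathcal O$ is Lipschitz.*

*Then the following statements hold, with $\gamma=1$ in cases (a) and (b), and with some $\gamma=\gamma(\mathcal O)\ge1$ in case (c).*

- ***Resolvent bound.*** *For each $R$ there is $C>0$ such that $\mathcal R(\lambda)$ continues holomorphically to the region $\operatorname{Re}\lambda\ge1$, $|\operatorname{Im}\lambda|\le\exp(-C(\operatorname{Re}\lambda)^\gamma)$. This region thus contains no resonances, and in it*
$$
\|\mathcal R(\lambda)\|_{L^2(\Omega_R)\to H^1(\Omega_R)}\le\exp\big(C(\operatorname{Re}\lambda)^\gamma\big).
$$

- ***Energy decay.*** *For each $R$ and $m>0$ there is $C>0$ such that every solution of (1.1) with data vanishing outside $B_R$ satisfies, for $t\ge0$,*
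$$
\|\nabla w(t)\|_{\Omega_R}+\|\partial_tw(t)\|_{\Omega_R}\le\frac{C}{(\log(2+t))^{m/\gamma}}\big(\|w_0\|_{(m+1)}+\|w_1\|_{(m)}\big).
$$

By Lemmas 4.1 and 4.2, a transversal potential exists in case (a) and for both classes named in (b). We begin with the estimate left open in Sec. 3.

**Lemma 5.2 (estimate up to the obstacle).** *For all $\lambda>0$, every solution of (1.2) satisfies*
$$
\|u\|_{H^1(\Omega_{R+2})}\le\exp\big(C(1+\lambda)^\beta\big)\big(\|f\|_{\Omega_R}+\|u\|_Z\big), \tag{5.1}
$$
*with $\beta=1$ in cases (a) and (b), and with some $\beta\ge1$ in case (c).*

*Proof.* Fix $\zeta\in C_c^\infty(B_{R+3})$ with $\zeta=1$ on $B_{R+2}$. Since $f=0$ in $Z$, Caccioppoli's inequality gives
$$
\|[\Delta,\zeta]u\|_\Omega\le C(1+\lambda)\|u\|_Z. \tag{5.2}
$$

*Cases (a) and (b).* Take $\rho$ from Lemma 4.4(i) and $\Omega^j$ from Lemma 4.3. Set $\tau:=C_1(1+\lambda\sup_D\rho)$ and $v:=\zeta u$. Then $v\in H_0^1(\Omega)$ and $\Delta v\in L^2(\Omega)$.

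Let $v_j$ be the $H^1$-orthogonal projection of $v$ onto $H^1_0(\Omega^j)$. The sets $\Omega^j$ exhaust $\Omega$, so $v_j\to v$ in $H^1(\Omega)$. Moreover,
$$\Delta v_j=\Delta v+v_j-v\quad\text{in }\Omega^j.$$
By elliptic regularity, $v_j$ is locally $H^2$ up to the smooth boundary $\partial\Omega^j$.

Take $\tilde\zeta\in C_c^\infty(B_{R+4})$ with $\tilde\zeta=1$ on $B_{R+3}$. For large $j$, Lemma 4.5 applies to $\tilde\zeta v_j$ on $U=\Omega^j\cap B_{R+4}$, with constants independent of $j$. As $j\to\infty$, we have $\tilde\zeta v_j\to v$ in $H^1$ and $\mathbf 1_{\Omega^j}\Delta(\tilde\zeta v_j)\to\Delta v$ in $L^2$. Hence (4.3) holds for $v$ on $D$. Since $1\le\Phi\le C(1+\lambda)$ and $\rho$ is bounded, (5.2) yields (5.1) with $\beta=1$.

*Case (c).* Take $\rho$ from Lemma 4.4(ii). Let $\varepsilon:=\varepsilon_*/(1+\lambda)$, with a small constant $\varepsilon_*\in(0,1)$ such that $\{\rho\le4\varepsilon\}$ is contained in a compact subset of $B_R$. Put $Y:=\{3\varepsilon\le\rho\le4\varepsilon\}$.

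We first estimate $u$ in the boundary layer. Let $\theta$ be a smooth function of $\rho/\varepsilon$ that equals $1$ for $\rho\le3\varepsilon$ and $0$ for $\rho\ge4\varepsilon$. Testing (1.2) with $\theta^2\overline u$ gives
$$
\|\nabla(\theta u)\|_\Omega^2=\lambda^2\|\theta u\|_\Omega^2+\operatorname{Re}\int_\Omega f\theta^2\overline u+\|u\nabla\theta\|_\Omega^2.
$$
Hardy's inequality in the Lipschitz domain $\Omega_R$ gives $\|\theta u\|_\Omega\le C\varepsilon\|\nabla(\theta u)\|_\Omega$. As $\lambda\varepsilon\le\varepsilon_*$, we can fix $\varepsilon_*$ so small that
$$
\varepsilon^{-2}\|\nabla(\theta u)\|_\Omega^2+\varepsilon^{-4}\|\theta u\|_\Omega^2\le C\big(\|f\|^2_{\Omega_R}+\varepsilon^{-4}\|u\|_Y^2\big). \tag{5.3}
$$

Let $\eta$ be a smooth function of $\rho/\varepsilon$ that equals $0$ for $\rho\le\varepsilon$ and $1$ for $\rho\ge2\varepsilon$. Then $v:=\zeta\eta u$ belongs to $H^2$ and has compact support in $D$. Set $\Phi:=M(\rho/\varepsilon)^\mu$ with $M\ge2C_1$. On $\operatorname{supp}v$ we have $\Phi\ge C_1(1+\lambda\rho)$, so Lemma 4.5 applies with $U=B_{R+4}$.

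The commutator $[\Delta,\eta]u$ is supported where $\varepsilon\le\rho\le2\varepsilon$. There $\theta=1$ and $\Phi\le2^\mu M$. By (5.3), its contribution to the right-hand side of (4.3) is at most
$$
Ce^{2\cdot2^\mu M}\big(\|f\|_{\Omega_R}^2+\varepsilon^{-4}\|u\|_Y^2\big),
$$
with $C$ independent of $M$. The left-hand side of (4.3) is at least $e^{2\cdot3^\mu M}(4\varepsilon)^{-4}\|u\|_Y^2$. We fix $M$ so large that the term containing $\|u\|_Y$ is absorbed.

Now $\Phi\le C(1+\lambda)^\mu$ on $D$. Thus (4.3) and (5.2) give the bound (5.1), with $\beta=\mu$, on $\Omega_{R+2}\cap\{\rho\ge2\varepsilon\}$. The remaining layer is controlled by (5.3). ∎

For the next two lemmas, fix $\zeta_0,\zeta_1\in C_c^\infty(B_R)$ with $\zeta_0=1$ near $\mathcal O$ and $\zeta_1=1$ near $\operatorname{supp}\zeta_0$.

**Lemma 5.3 (real frequencies).** *With $\gamma$ as in Theorem 5.1, problem (1.2) has a unique solution for each $\lambda>0$, and*
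$$
\|u\|_{H^1(\Omega_R)}\le\exp\big(C(1+\lambda)^\gamma\big)\|f\|_{\Omega_R}.
$$

*Proof.* By Sec. 3, it suffices to prove the a priori bound for $\lambda\ge\lambda_0$. Put $X:=\|u\|_{H^1(\Omega_{R+2})}$. Lemmas 5.2 and 3.1 and the trace theorem give
$$
X^2\le e^{C(1+\lambda)^\beta}\Big(\|f\|_{\Omega_R}^2+e^{Cs^2/\lambda}\|f\|_{\Omega_R}X+e^{-s}X^2\Big)\qquad(s\ge1+\lambda).
$$
Take $s$ to be a large constant multiple of $(1+\lambda)^\beta$. The last term is then absorbed, and Young's inequality gives the claim with $\gamma=2\beta-1$. In cases (a) and (b), this is $\gamma=1$.

It remains to see that an exponent $\gamma$ valid for $R$ is valid for every $R'>R$. Let $f\in L^2(\Omega_{R'})$ and set
$$v:=u-(1-\zeta_0)\mathcal F(\lambda)(1-\zeta_1)f.$$
Then $v$ solves (1.2) with the source
$$f_1:=\zeta_1f-[\Delta,\zeta_0]\mathcal F(\lambda)(1-\zeta_1)f\in L^2(\Omega_R).$$
Moreover, $(1-\zeta_1)v=\mathcal F(\lambda)\big((1-\zeta_1)f_1+[\Delta,\zeta_1]v\big)$. The bound for $R$, together with (2.1) and (3.3) for $R'$, gives the bound for $R'$. ∎

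The passage to complex frequencies is a variant of an argument of Vodev [21].

**Lemma 5.4 (holomorphic continuation).** *There are $C,N>0$ such that, with $W(\sigma):=C(\sigma^{-N}+e^{C\sigma^\gamma})$, the following holds for every $\sigma>0$. The operator $\mathcal R(\lambda)$ continues holomorphically to the disc $|\lambda-\sigma|<1/W(\sigma)$ and has norm at most $W(\sigma)$ there. Moreover, $\mathcal R(\sigma)$ is the solution operator of (1.2) at frequency $\sigma$.*

*Proof.* For $f\in L^2(\Omega_R)$, let $u$ solve (1.2) at frequency $\sigma$. Set $g:=(1-\zeta_1)f+[\Delta,\zeta_1]u$. Uniqueness of outgoing solutions in $\mathbb R^d$ gives $(1-\zeta_1)u=\mathcal F(\sigma)g$. In particular, $\mathcal F(\sigma)g$ vanishes near $\operatorname{supp}\zeta_0$. Define
$$
Q(\lambda)f:=\zeta_1u+(1-\zeta_0)\mathcal F(\lambda)g.
$$
Then $Q(\sigma)f=u$ and $(-\Delta-\lambda^2)Q(\lambda)f=f+E(\lambda)f$, where
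$$
E(\lambda)f:=(\sigma^2-\lambda^2)\zeta_1u+[\Delta,\zeta_0]\big(\mathcal F(\lambda)-\mathcal F(\sigma)\big)g\in L^2(\Omega_R).
$$
By Lemma 5.3, (2.1) and Cauchy's estimate, we can choose the constants in $W$ so that, on the stated disc,
$$\|E(\lambda)\|\le\tfrac12,\qquad\|Q(\lambda)\|_{L^2(\Omega_R)\to H^1(\Omega_R)}\le\tfrac12W(\sigma).$$
For $\operatorname{Im}\lambda>0$, the function $Q(\lambda)f$ lies in the domain of $P$. Hence $\mathcal R(\lambda)=Q(\lambda)(I+E(\lambda))^{-1}$ after restriction to $\Omega_R$. The right-hand side is the required continuation. ∎

*Proof of Theorem 5.1.* The resolvent bound follows from Lemma 5.4.

For the energy decay, we may assume that the data are real and that $t$ is large. Set $\mathcal N:=\|w_0\|_{(m+1)}+\|w_1\|_{(m)}$. By Lemma 5.4, Stone's formula takes the form
$$
\big(F(\sqrt P)v\big)\big|_{\Omega_R}=\frac2\pi\int_0^\infty F(\lambda)\,\lambda\operatorname{Im}\big(\mathcal R(\lambda)v\big)\,d\lambda \tag{5.4}
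$$
for real $v\in L^2(\Omega_R)$ and $F\in C_c((0,\infty))$. The integral converges in $H^1(\Omega_R)$.

Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\varepsilon<\min\{1,\lambda_0\}/2$ and $\Lambda\ge1$, we split
$$w(t)=\cos(t\sqrt P)w_0+P^{-1/2}\sin(t\sqrt P)w_1$$
using the three spectral multipliers
$$
1-\chi(\lambda/\Lambda),\qquad\chi(\lambda/\varepsilon),\qquad\chi(\lambda/\Lambda)-\chi(\lambda/\varepsilon).
$$

*High frequencies.* By conservation of energy, the first part has energy norm at most $C\Lambda^{-m}\mathcal N$.

*Low frequencies.* The operator $P$ has trivial kernel. So (5.4) and (3.3) give
$$\|\chi(\sqrt P/\varepsilon)w_1\|_\Omega^2\le C\int_0^{2\varepsilon}\lambda\,d\lambda\;\|w_1\|_\Omega^2.$$
Also $\|\sqrt P\chi(\sqrt P/\varepsilon)w_0\|_\Omega\le2\varepsilon\|w_0\|_\Omega$. The second part therefore has energy norm at most $C\varepsilon\mathcal N$.

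*Intermediate frequencies.* Express the third part and its time derivative by (5.4), and integrate by parts once in $\lambda$. Lemma 5.4 and Cauchy's estimate give $\|\partial_\lambda\mathcal R(\lambda)\|\le W(\lambda)^2$. For some $N_1\ge1$, the local energy norm of this part is thus at most $Ct^{-1}\varepsilon^{-N_1}e^{C\Lambda^\gamma}\mathcal N$.

Choose $\varepsilon:=t^{-1/(2N_1)}$ and $\Lambda:=c(\log t)^{1/\gamma}$, with $c$ so small that $e^{C\Lambda^\gamma}\le t^{1/4}$. The sum of the three bounds is at most $C(\log t)^{-m/\gamma}\mathcal N$. ∎

**Remark 5.5 (on the hypotheses).**

(i) *In case (a), "class $C^0$" cannot be replaced by "bounded by a rectifiable Jordan curve".* This follows from the familiar Helmholtz resonator. Along one side of a closed square, cut out disjoint cavities accumulating at one point. The $j$-th cavity is a square room of side $r_j$, joined to the exterior by a straight neck of length $r_j$ and width $a_j<r_j$, where $\sum_jr_j<\infty$.

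The normalized Dirichlet ground state of this cavity has eigenvalue $\lambda_j^2$ comparable to $r_j^{-2}$. By Poincaré's inequality across the neck, its $L^2$-norm in the neck is at most $a_j\lambda_j$. Cut it off in the middle third of the neck and use Caccioppoli's inequality. This gives a function $u_j$ of bounded support, in the domain of $P$, with
$$\|(P-\lambda_j^2)u_j\|_\Omega\le Ca_jr_j^{-3}\|u_j\|_\Omega.$$
Since the widths $a_j$ are free, the resolvent can exceed any prescribed growth rate along $(\lambda_j)$.

(ii) *The constant $1$ in Lemma 4.2 is optimal for $d=3$.* Let $L>1$ and fix $\vartheta\in(\frac\pi4,\arctan L)$. Start from a smooth convex body in $\{x_3\le0\}$ whose boundary contains the disc $\{x_3=0,\ |x|\le2\}$. Let $S$ be the unit circle in this disc. For $q$ in the disc near $S$, let $T(q)$ be the azimuthal unit vector and put $e(q):=(e_3+T(q))/\sqrt2$. Let $V(q)$ be the closed cone of half-angle $\frac\pi2-\vartheta$ about $-e(q)$.

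Choose distinct points $q_j\notin S$ in the disc that accumulate exactly at $S$, and attach the bumps
$$
\big(\overline B_{r_j}(q_j+2r_je_3)+V(q_j)\big)\cap\{x_3\ge0\}.
$$
The cone $V(q_j)$ points strictly downwards, so the $j$-th bump has diameter $O(r_j)$. We take the $r_j$ so small that the bumps are disjoint from each other and from $S$.

Near $p\in S$, the resulting obstacle is stable under short translations within angle $\frac\pi2-\arctan L$ of $-e(p)$. Near the $j$-th bump, the same holds with $e(q_j)$. The obstacle is therefore Lipschitz with constant $L$.

On the $j$-th bump, every unit vector within angle $\vartheta$ of $e(q_j)$ occurs as a normal. By Remark 2.2(i),(ii), each $v\in K(p)$, $p\in S$, satisfies $v\cdot\xi\ge0$ for all $\xi$ within angle $\vartheta$ of $e(p)$. Since $T(p)$ makes the angle $\frac\pi4<\vartheta$ with $e(p)$, it follows that $v\cdot T(p)>0$. A transversal potential would increase strictly all the way around $S$, so none exists.

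(iii) The example in (ii) limits the method only. Case (c) of Theorem 5.1 applies to it, but our argument does not decide whether $\gamma=1$ is admissible there. The Dirichlet condition enters through the sign of the boundary term in Lemma 4.5, and we make no claim about Neumann obstacles.
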